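\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{microtype}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Extremal matchstick graphs in normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C10. Secondary 05C10, 52A21}
\keywords{matchstick graph, normed plane, triangular lattice, stability}

\begin{document}

\begin{abstract}
Lavoll\'ee and Swanepoel proved that a crossing-free unit-distance graph on $n$ points of the Euclidean plane has at most $3n-\sqrt{12n-3}$ edges.
We determine the maximum in every normed plane and for every $n$: it is $\lfloor 3n-\sqrt{12n-3}\rfloor$, unless the unit disc is a parallelogram, when it is $\lfloor 3n-1-\sqrt{8n-4}\rfloor$.
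In strictly convex planes, including the Euclidean one, we sharpen the bound when there are non-triangular faces.
It follows that all extremal graphs lie on a triangular lattice, and that nearly extremal ones nearly do.
The main tool is a rounding of angles to integers.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{matchstick graph} in a normed plane is a graph drawn without crossings so that every edge is a segment of norm $1$.
Harborth \cite{harborth} showed that the smallest distance among $n$ points of the Euclidean plane occurs at most $\lfloor 3n-\sqrt{12n-3}\rfloor$ times, and that subsets of the triangular lattice attain this number for each $n$.
Heitmann and Radin \cite{HR} proved that no other point sets attain it.
Brass \cite{brass} extended Harborth's bound to all normed planes whose unit disc is not a parallelogram (see also \cite{BF}).
In these results the pairs at smallest distance form a matchstick graph in which no angle is small.
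Harborth \cite{lighter} conjectured that his bound survives when small angles are allowed, and this was confirmed by Lavoll\'ee and Swanepoel.

\begin{theorem}[Lavoll\'ee and Swanepoel \cite{LS}]\label{thm:LS}
In the Euclidean plane, a matchstick graph on $n$ vertices has at most $3n-\sqrt{12n-3}$ edges.
\end{theorem}

Later work has treated restricted classes of Euclidean matchstick graphs \cite{GPST} and drawings with few crossings per edge \cite{CK,GPaST,GT}.
The proof of Theorem~\ref{thm:LS} uses the Euclidean isoperimetric inequality and the congruence of all unit triangles, and it does not identify the extremal graphs.
Our first result solves the problem for every norm.
It contains both Theorem~\ref{thm:LS} and the bound of Brass.

\begin{theorem}\label{thm:main}
Let $X$ be a normed plane and $n\geq1$.
The maximum number of edges of a matchstick graph in $X$ on $n$ vertices is
\begin{align*}
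&\lfloor 3n-\sqrt{12n-3}\rfloor &&\text{if the unit disc of $X$ is not a parallelogram,}\\
&\lfloor 3n-1-\sqrt{8n-4}\rfloor &&\text{if it is a parallelogram.}
\end{align*}
\end{theorem}

The next two theorems strengthen Theorem~\ref{thm:LS} in the Euclidean plane itself.
In \cite{LS0} it was shown that a Euclidean matchstick graph with $g$ non-triangular inner faces has at most $3n-\sqrt{12n-3}+g$ edges, and Theorem~\ref{thm:LS} removes the term $+g$.
We reverse its sign.

\begin{theorem}\label{thm:faces}
Let $G$ be a connected matchstick graph in a strictly convex normed plane, with $n$ vertices, $e$ edges and $g\geq1$ non-triangular inner faces.
Then \[e\leq 3n-g-\sqrt{12(n-g)+9}.\]
\end{theorem}

Take an extremal lattice graph and delete $g$ interior edges, no two on a common triangle.
This leaves $\lfloor 3n-\sqrt{12n-3}\rfloor-g$ edges, so Theorem~\ref{thm:faces} is exact for $g=1$ and tight up to an additive constant for $g=O(\sqrt n)$.
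We do not determine the exact maximum for every pair $(n,g)$.
It can exceed $3n-\sqrt{12n-3}-g$, as a triangle with two adjacent rhombi attached shows ($n=6$, $e=8$, $g=2$).

\begin{theorem}\label{thm:structure}
Let $G$ be a matchstick graph in a strictly convex normed plane, with $n\geq3$ vertices and $3n-\sqrt{12n-3}-\delta$ edges.
\begin{enumerate}
\item[(a)] If $G$ is extremal, that is, if $\delta<1$, then $G$ is $2$-connected, its inner faces are triangles, and its vertices lie on a triangular lattice.
\item[(b)] If $G$ is connected, then some triangular lattice contains all but at most $50\delta^2$ of its vertices.
\end{enumerate}
\end{theorem}

Part (a) extends the theorem of Heitmann and Radin to matchstick graphs.
It fails in every other plane whose unit disc is not a parallelogram (Section~\ref{sec:structure}).
The exponent in (b) is optimal: if Euclidean extremal graphs on $m+1$ and $n-m$ vertices are joined at one vertex at a generic angle, then $\delta=O(\sqrt m)$, while $m$ vertices lie off the lattice of the second graph.

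Although the norm can be varied, the ban on crossings cannot be relaxed.
\v{C}ervenkov\'a and Kratochv\'il \cite{CK} exceeded Harborth's bound by an amount of order $n^{1/4}$ with one crossing per edge, and the best upper bound for such drawings is $3n-\sqrt n/100$ \cite{GPaST}.
We note that even the constant $\sqrt{12}$ is lost.

\begin{proposition}\label{prop:crossings}
There are graphs with $n$ vertices and at least $3n-\sqrt{11n}-O(1)$ edges, drawn in the Euclidean plane with unit segments so that each edge is crossed at most once.
\end{proposition}

\subsection{Proof outline}
The proof does not use Theorem~\ref{thm:LS}, and area appears only in the parallelogram case.
We inscribe a suitable affine regular hexagon in the unit circle (Claim~\ref{hexagon}) and measure an angle by the number of vertex directions of the hexagon that it contains.
Every unit triangle then has angles $1,1,1$.

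Next we forget the drawing and keep only the plane graph with its integer angles.
In such an \emph{angled graph} we may insert chords that have no geometric meaning, and identify suitable pairs of vertices of a face, which we call \emph{pinching}.
An angled graph on $n$ vertices has at most $2n+1-\sqrt{12n-3}$ triangles with angles $1,1,1$ (Claim~\ref{count}).

The geometry enters through two facts about a single equilateral polygon (Claims~\ref{acute} and~\ref{weights}).
They imply that each non-triangular face can either be pinched or be made to contain such a triangle, and two of them if the plane is strictly convex (Claim~\ref{face}).
Doing this in all faces gives the upper bounds, from which we derive Theorem~\ref{thm:structure}.

Several ingredients have predecessors.
The integer angles are a discrete substitute for the angular measure of Brass \cite{brass}, and similar labellings are standard in orthogonal graph drawing \cite{tamassia}.
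Claim~\ref{count} is an abstract form of Harborth's induction \cite{harborth}, which was used in \cite{LS0} to count the triangles of a Euclidean matchstick graph and was recast in terms of the Gauss--Bonnet theorem in \cite{DF}.
The comparison of perimeters of lattice pieces in the proof of Theorem~\ref{thm:structure}(b) follows \cite{LS}.

\subsection{Definitions}
A \emph{triangular lattice} in $X$ is a translate of $\bZ u+\bZ v$, where $\norm u=\norm v=\norm{u-v}=1$.
Every unit vector $u$ occurs in such a pair, by continuity.
The plane $X$ is \emph{strictly convex} if its unit circle contains no segment.
In that case two distinct circles of radius $1$ have at most two common points \cite{MSW}.
Reflection in the midpoint of the centres permutes these points, which gives the following.

\begin{lemma}\label{rhombus}
In a strictly convex plane, a $4$-cycle of unit segments on four distinct points is a parallelogram.
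\end{lemma}

The bounded faces of a plane graph are its \emph{inner faces}.
A \emph{corner} of a face is a passage of its boundary walk through a vertex.
We put $\psi(x)=\sqrt{12x+9}-3$, so that $3n-\sqrt{12n-3}=3(n-1)-\psi(n-1)$.
The following properties are elementary.

\begin{lemma}\label{psi}
On $[0,\infty)$ the function $\psi$ is increasing, concave and subadditive, with $\psi(0)=0$ and $\psi'\leq2$.
If $x\geq2$, then $\psi(x+1)-\psi(x)<1$.
If $x,y\geq0$, then $y\geq\psi(x)$ if and only if $y(y+6)\geq12x$.
\end{lemma}

\section{Proof}
Until Section~\ref{sec:parallelogram} we assume that the unit disc is not a parallelogram.
The lower bound in Theorem~\ref{thm:main} is obtained by mapping Harborth's examples linearly into a triangular lattice of $X$.

\subsection{Integer angles}
\begin{claim}\label{hexagon}
There are unit vectors $u_i$ \textup{($i\in\bZ_6$)} in anticlockwise order, with $u_{i+1}=u_i+u_{i+2}$, such that every unit vector $x=\xi u_i+\eta u_{i+1}$ with $\xi>0$ and $\eta\geq0$ satisfies
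\begin{equation}\label{eq:sector}
0<\xi\leq1,\qquad 0\leq\eta<1,\qquad 1\leq\xi+\eta<2.
\end{equation}
If $X$ is strictly convex, then $u_0$ may be any unit vector.
\end{claim}
\begin{proof}
Given $u_0$, choose a unit vector $u_1$ on its anticlockwise side with $\norm{u_1-u_0}=1$, and put $u_2=u_1-u_0$ and $u_{i+3}=-u_i$.
Call a maximal segment of the unit circle \emph{long} if its length exceeds $1$.
We want no side of the hexagon $u_0\dots u_5$ to lie in a long segment.
If there are none, any $u_0$ will do.

Otherwise let $S$ be one of the finitely many long segments.
If $S=[x,y]$ had length $2$, then $(x-y)/2$ would be a unit vector, $[x,-y]$ would lie on the unit circle, and the disc would be a parallelogram.
So we can choose $u_0$ in the relative interior of $S$, at distance less than $1$ from both ends, and not parallel to any long segment.
The only long segment through $u_0$ is $S$, and it contains neither $u_1$ nor $u_5$.
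The side $u_1u_2$ is parallel to $u_0$, so it lies in no long segment either.
The other three sides are opposite to these.

Now let $x$ be as in the statement.
The triangle inequality gives $\xi+\eta\geq1$.
Applied to $x+\eta u_{i-1}=(\xi+\eta)u_i$ and $x+\xi u_{i+2}=(\xi+\eta)u_{i+1}$, it gives $\xi\leq1$ and $\eta\leq1$.
If $\eta=1$, then $x,u_{i+1},u_{i+2}$ are collinear, so the side $u_{i+1}u_{i+2}$ lies in a segment of the unit circle of length $1+\xi$.
This has been excluded.
\end{proof}

Fix such vectors.
The sectors $C_i=\{\xi u_i+\eta u_{i+1}:\xi>0,\ \eta\geq0\}$ partition the non-zero vectors, and a vector in $C_i$ has \emph{class} $i$.
The norm whose unit disc is the hexagon is
\[|\xi u_i+\eta u_{i+1}|_H=\max\{|\xi|,|\eta|,|\xi+\eta|\},\]
and $\norm x\leq|x|_H$ for all $x$.
Let $\ell$ be the linear functional with $\ell(u_0)=\ell(u_1)=1$.

The \emph{size} of an angle, swept anticlockwise, is the number of directions $u_i$ in it, counting its terminal side but not its initial side.
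Size is additive and is invariant under half-turns.
A straight angle has size $3$, and a full angle has size $6$.
Hence the sizes in a triangle add up to $3$, and those in a simple $k$-gon add up to $3(k-2)$.
Modulo $6$, the size is the class of the terminal side minus the class of the initial side.

\begin{claim}\label{short}
Let $x,y\in C_i$.
If $\norm x=\norm y=1$, then $|x-y|_H<1$.
If $\norm x,\norm y\leq1$, then $\norm{x-y}<1$.
Consequently, if all sides of a triangle have length at most $1$, then an angle opposite a side of length $1$ has positive size.
\end{claim}
\begin{proof}
The first statement is immediate from \eqref{eq:sector}.
For the second, write $x=\lambda x'$ and $y=\mu y'$ with unit vectors $x',y'$ and, say, $0<\mu\leq\lambda\leq1$.
Then $x-y=\mu(x'-y')+(\lambda-\mu)x'$ has norm less than $\lambda$.
The third follows, since the sides of an angle of size $0$ have the same class.
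\end{proof}

In particular, the angles of a unit equilateral triangle have sizes $1,1,1$.

\subsection{Angled graphs}
An \emph{angled graph} is a connected plane multigraph in which each corner $v$ has a non-negative integer \emph{size} $a(v)$, such that the sizes add up to $6$ around each vertex and to $3(k-2)$ in each inner face with $k$ corners.
A $2$-connected matchstick graph is thus an angled graph.

Consider a cycle of length $b$ in an angled graph, with $n'$ vertices, $e'$ edges and $f'$ faces on or inside it.
By Euler's formula, the corners inside the cycle at its own vertices have total size
\begin{equation}\label{eq:cycle}
3(2e'-b)-6f'-6(n'-b)=3b-6.
\end{equation}
In particular, an angled graph has no loops.

The \emph{turning} at a corner $v$ is $3-a(v)$, so the total turning of an inner face is $6$.
The turning of a part of the boundary walk is the sum of the turnings at its internal corners.
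Two corners $x,y$ of an inner face divide its boundary into two walks, whose turnings satisfy $\tau_1+\tau_2=a(x)+a(y)$.
We use two operations.
\begin{itemize}
\item If $\tau_1,\tau_2\geq0$, we can \emph{insert a chord}.
We draw an edge from $x$ to $y$ through the face and divide $a(x)$ and $a(y)$ between the two new faces, in any way such that the two parts on side $i$ add up to $\tau_i$.
Both new faces have total turning $6$, so the result is an angled graph.
In particular, the chord is not a loop.
\item If $\tau_1,\tau_2\geq3$, we can \emph{pinch} the face at $x$ and $y$.
We insert a chord and contract it, giving the merged corner on side $i$ the size $\tau_i-3$.
The sizes at the merged vertex add up to $12-6=6$, and each of the two faces loses one corner and $3$ units of size.
The result is an angled graph with one vertex fewer.
\end{itemize}
Neither operation changes the sequence of sizes in any other face, so the faces can be treated one after another.

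An inner face with three corners is a \emph{regular triangle} if its sizes are $1,1,1$, and a \emph{sliver} if they are $0,1,2$ in some order.

\begin{claim}\label{sizeone}
If an inner face has a corner of size $1$, then chords can be inserted in it so as to create a regular triangle or a sliver.
\end{claim}
\begin{proof}
The face has $k\geq3$ corners.
A face with $k\geq4$ has average size in $[3/2,3)$, so it has consecutive corners $p,v,q$ with $a(v)\leq3\leq a(p)+a(v)+a(q)$.
Indeed, if some size exceeds $3$, take $v$ of size at most $3$ next to such a corner, and otherwise average over all triples.
A chord $pq$ can then be inserted.
Repeating this triangulates the face, and one of the triangles has a corner of size $1$.
\end{proof}

\subsection{Counting triangles}
\begin{claim}\label{count}
Suppose that $t$ regular triangles and $s$ slivers of an angled graph have at most $m$ vertices altogether, where $m\geq1$.
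Then \[t\leq2(m-1)-\psi(m-1+s).\]
\end{claim}
\begin{proof}
We use induction on $m$.
By Lemma~\ref{psi} the right-hand side increases with $m$, and it is non-negative if $s=0$.
So we may assume that the union $U$ of the boundaries of the given faces has exactly $m\geq3$ vertices.
If $U$ is not $2$-connected, then each given face belongs to one block of $U$, and the orders $m_j$ of the blocks satisfy $\sum(m_j-1)\leq m-1$.
The claim then follows by induction and subadditivity.

Otherwise the outer face of $U$ is bounded by a cycle $C$, say of length $b$.
Put $P=2(m-1)-t$.
We must show that $P\geq\psi(m-1+s)$.
By \eqref{eq:cycle}, the total size of the given faces satisfies $3(t+s)\leq3b-6+6(m-b)$, that is,
\begin{equation}\label{eq:b}
b+s\leq P.
\end{equation}
If $m=b$, then $12(m-1+s)\leq12(P-1)<P(P+6)$, and we are done.

Let $m>b$.
Then each given face has at most two edges on $C$, and each edge of $C$ is on exactly one given face.
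A regular triangle that meets $C$ and has $j$ edges on $C$ contributes at least $j+1$ to the sum \eqref{eq:cycle}.
A sliver with $j$ edges on $C$ contributes at least $j$.
Hence at most $(3b-6)-b$ of the regular triangles meet $C$.
Applying induction to the other regular triangles gives
\[t\leq2b-6+2(m-b-1)-\psi(m-b-1),\]
so $P-6\geq\psi(m-b-1)$.
By Lemma~\ref{psi} and \eqref{eq:b},
\[P(P+6)=(P-6)P+12P\geq12(m-b-1)+12(b+s)=12(m-1+s).\qedhere\]
\end{proof}

\subsection{The geometry of a face}
In this section and the next, $\Gamma$ is an inner face with $k\geq4$ sides of a $2$-connected matchstick graph.
We traverse $\Gamma$ anticlockwise, so that each side is a unit vector and has a class.
Passing a vertex adds its turning to the class, modulo $6$.

Call a vertex $v$ of $\Gamma$ \emph{acute} if the interior angle at $v$ is less than a straight angle and the neighbours of $v$ on $\Gamma$ are at distance less than $1$.
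By Claim~\ref{short}, every vertex of size $0$ is acute.

\begin{claim}\label{acute}
Let $v$ be an acute vertex of $\Gamma$, with neighbours $p$ and $q$.
\begin{enumerate}
\item[(a)] The angles of the triangle $pvq$ at $p$ and $q$ have positive size, and they are strictly contained in the angles of $\Gamma$ at $p$ and $q$.
\item[(b)] If $a(v)=0$, then $p$ and $q$ are not acute, and $a(p)+a(q)\geq5$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $p'$ and $q'$ be the other neighbours of $p$ and $q$.
The first part of (a) follows from Claim~\ref{short}.
Every point of the edge $vp$ is within distance $1$ of $q$.
So if the edge $qq'$ pointed into the closed triangle $pvq$, it would meet $vp$, which is impossible as $k\geq4$.
The same applies to $pp'$, and (a) follows.

Let $a(v)=0$.
By (a), a neighbour of an acute vertex has positive size, so $p$ and $q$ are not acute.
Remove the angles of the triangle from those of $\Gamma$ at $p$ and $q$.
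The two remaining angles have total size $a(p)+a(q)-3$.
Suppose that this is at most $1$.
After a half-turn of one of them, they fit together to form an angle of size at most $1$, which is less than a straight angle.
Hence the rays $pp'$ and $qq'$ meet in a point $z$.
The sides of the combined angle have the directions of $x=z-q$ and $y=p-z$, so the classes of $x$ and $y$ are equal or adjacent.
Say $x\in C_0$.
Since $\ell\geq0$ on $C_5\cup C_0\cup C_1$, Claim~\ref{short} gives
\[\norm x\leq|x|_H=\ell(x)\leq\ell(x+y)\leq|p-q|_H<1.\]
Likewise $\norm y<1$.
Thus the edges $pp'$ and $qq'$ cross at $z$, a contradiction.
\end{proof}

For $i,c\in\bZ_6$, let $\omega_i(c)$ equal $-1,0,1,2$ according as $c-i$ equals $0,\pm1,\pm2,3$.
Note that $\omega_i(c)+\omega_i(c+3)=1$.

\begin{claim}\label{weights}
For each $i$, the sum of $\omega_i(c)$ over the classes $c$ of the $k$ sides of $\Gamma$ is positive.
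\end{claim}
\begin{proof}
We may take $i=0$.
By \eqref{eq:sector}, the values of $\ell$ on unit vectors of classes $0,\dots,5$ lie respectively in
\[[1,2),\quad(0,1],\quad(-1,0],\quad(-2,-1],\quad[-1,0),\quad[0,1).\]
So a side $x$ of class $c$ satisfies $\ell(x)+\omega_0(c)\geq0$, with strict inequality if $c\in\{1,2,3\}$.
The sides add up to zero, so they do not all lie in the half-open half-plane $C_4\cup C_5\cup C_0$.
Summing over the sides proves the claim.
\end{proof}

\subsection{Finding triangles in a face}
Call $\Gamma$ \emph{narrow} if it has a vertex of size $0$ and can be pinched at two vertices that are not acute.

\begin{claim}\label{notnarrow}
Suppose that $\Gamma$ is not narrow.
Then the two neighbours of a vertex of size $0$ have positive sizes with sum $5$, and a common neighbour of two vertices of size $0$ has size $1$.
\end{claim}
\begin{proof}
Let $a(v)=0$, with neighbours $p,q$.
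The two paths between $p$ and $q$ have turnings $3$ and $a(p)+a(q)-3$.
So the first statement follows from Claim~\ref{acute}.

Label the vertices $v_0,\dots,v_{k-1}$, and suppose that $a(v_1)=a(v_{k-1})=0$ and $\gamma=a(v_0)\geq2$.
Then $a(v_2)=a(v_{k-2})=5-\gamma$.
The sizes of a quadrilateral add up to $6$, so $k\geq5$.
Let $\sigma_j$ be the sum of the turnings at $v_1,\dots,v_j$.
We have
\[\sigma_2=\gamma+1,\qquad\sigma_{k-1}=\gamma+3,\qquad\sigma_{k-3}=\sigma_{k-1}-3-(\gamma-2)=2.\]
Hence $\sigma_{j-1}>\gamma\geq\sigma_j$ for some $j$ with $3\leq j\leq k-3$.
The two paths between $v_0$ and $v_j$ have turnings $\sigma_{j-1}\geq3$ and $\sigma_{k-1}-\sigma_j\geq3$.
The vertex $v_0$ is not acute by Claim~\ref{acute}(b), and $v_j$ is not acute because its turning is negative.
So $\Gamma$ is narrow, a contradiction.
\end{proof}

\begin{claim}\label{face}
If $\Gamma$ is not narrow, then chords can be inserted in it so as to create a regular triangle.
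If moreover $k\geq5$ or $\Gamma$ is a parallelogram, then two regular triangles can be created.
\end{claim}
\begin{proof}
Cut off each vertex of size $0$ by a chord between its neighbours $p,q$, giving the sizes $a(p)-1$ and $a(q)-1$ to the part that is cut off.
Claim~\ref{notnarrow} allows us to do this for all such vertices.
There remains a face $Q$, with $k'\geq3$ sides, in which all sizes are positive.
Call its sides \emph{old} if they are sides of $\Gamma$, and \emph{new} otherwise, and call a vertex \emph{sharp} if it has size $1$ in $Q$.
We record three facts.
\begin{itemize}
\item Both ends of a new side are sharp.
\item The turning between two old sides is the same in $Q$ as in $\Gamma$, since each cut replaces three turnings with sum $4$ by two turnings equal to $2$.
\item A new side replaces two sides of opposite classes, so it accounts for exactly $1$ in each of the sums of Claim~\ref{weights}.
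\end{itemize}

Call a boundary path \emph{good} if its turning is exactly $2$.
In a face with positive sizes all turnings are at most $2$, so every path of turning at least $2$ contains a good path.
In particular, such a face has a good path, and the ends of a good path are distinct because the total turning is $6$.

A good path with ends $x,y$ yields a regular triangle.
Insert a chord $xy$ that cuts off the path with size $1$ at both $x$ and $y$.
If the part cut off is not yet a triangle, cut $x$ off from it by a second chord, again with sizes $1$ and $1$.
This proves the first statement.
The construction uses only one unit of size at $x$ and at $y$.
Hence two edge-disjoint good paths yield two regular triangles, provided that they have no common sharp end.

If $\Gamma$ is a parallelogram, its sizes are $a,3-a,a,3-a$.
By Claim~\ref{notnarrow} they are $1,2,1,2$, and one chord gives two regular triangles.
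From now on let $k\geq5$.

Suppose that $k'=3$.
Then at least two sides of $Q$ are new, so by Claim~\ref{notnarrow}, $\Gamma$ is a pentagon with sizes $4,0,1,0,4$.
A geometric triangulation of $\Gamma$ has two ears with non-adjacent tips, and the tips have size at most $3$.
They must be the vertices of size $0$.
By Claim~\ref{acute}(a), each ear contributes at least $1$ to the size of the vertex between them, a contradiction.

So $k'\geq4$, and not all vertices of $Q$ are sharp.
Let $\rho$ be the length of some maximal run of consecutive sharp vertices, with $\rho=0$ if there is no sharp vertex.
If $\rho\leq1$, there is a good path with no sharp end.
After it has been cut off, all sizes in the remaining face are positive, and we find a second regular triangle there.

Let $\rho\geq2$.
Label the sides of $Q$ in order as $E_1,\dots,E_{k'}$, so that $E_1\dots E_m$ leads from the last vertex of the run round to the first.
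Here $m=k'-\rho+1\geq2$.
Let $c_j$ be the turning of $E_1\dots E_j$, so that $c_1=0$, $c_m=6-2\rho$ and $c_{k'}=4$.
The end of $E_1$ and the start of $E_m$ are not sharp.
In particular $E_1$ is old, and after renumbering the $u_i$ we may assume that each old side $E_j$ has class $c_j$.
The paths $A=E_mE_{m+1}$ and $A'=E_{k'}E_1$ are good.

\emph{Case $\rho\geq4$.}
The paths $A$ and $A'$ are edge-disjoint and have no common sharp end, so we are done.

\emph{Case $\rho=3$.}
A good path inside $E_1\dots E_{m-1}$ can be paired with $A$, and one inside $E_2\dots E_m$ with $A'$.
Suppose that there is neither.
Then $|c_j|\leq1$ for all $j\leq m$.
There is no sharp vertex outside the run, so $E_1,\dots,E_m$ are old.
Since $c_1=c_m=0$, they contribute at most $-2$ to the sum of Claim~\ref{weights} for $i=0$.
The other two sides have $c_j=2$ and $c_j=4$, and each contributes $1$, whether it is old or new.
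So the sum is not positive, a contradiction.

\emph{Case $\rho=2$.}
Here $k'=m+1$ and $m\geq3$.
A good path inside $E_2\dots E_{m-1}$ can be paired with $A$, so suppose that there is none.
Again there is no sharp vertex outside the run, so $E_1,\dots,E_m$ are old and $c_{j+1}\leq c_j+1$ for $j<m$.
In particular $c_2\leq1\leq c_{m-1}$, and the absence of a good path gives $0\leq c_j\leq2$ for all $j\leq m$.
Let $\mu_c$ be the number of $j\leq m$ with $c_j=c$.
Then $\mu_1\geq1$.

The sum of Claim~\ref{weights} for $i=1$ is $2-\mu_1$ if $E_{k'}$ is old, and $1-\mu_1$ if it is new.
So $E_{k'}$ is old, $Q=\Gamma$, and $\mu_1=1$.
The sequence $c_1,\dots,c_m$ therefore consists of $\mu_0$ zeros, a single one, and $\mu_2$ twos, in this order.
The sums for $i=0$ and $i=2$ are $1\pm(\mu_2-\mu_0)$, so $\mu_0=\mu_2$.
Since $k\geq5$, both are at least $2$.
But then $E_2\dots E_{m-1}$ is good, a contradiction.
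\end{proof}

\subsection{The upper bounds}\label{sec:bounds}
Let $G$ be a $2$-connected matchstick graph with $n$ vertices, $e$ edges and $f=e-n+1$ inner faces, of which $g$ are not triangles.
Counting sides of faces gives $2e\geq3+3f+g$.
Hence $2n-2\geq3+f+g\geq3+2g$, and so
\begin{equation}\label{eq:g}
n-1-g\geq2.
\end{equation}
Let $r\leq g$ be the number of narrow faces.
Pinch each of them at two vertices that are not acute, and apply Claim~\ref{face} to the other non-triangular faces.
We obtain an angled graph with $n-r$ vertices and at least $f-r$ regular triangles.
By Claim~\ref{count}, \eqref{eq:g} and Lemma~\ref{psi},
\begin{equation}\label{eq:main}
e\leq3(n-1)-r-\psi(n-1-r)\leq3(n-1)-\psi(n-1).
\end{equation}

Now let $X$ be strictly convex and $g\geq1$.
We show that
\begin{equation}\label{eq:strong}
e\leq3(n-1)-g-\psi(n-g).
\end{equation}
Fix a non-triangular inner face $\Gamma_0$.
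If it has an acute vertex $v_0$, take $u_0$ in the direction of the terminal side of the interior angle at $v_0$.
Then $a(v_0)\geq1$, and Claim~\ref{acute}(a) gives $a(v_0)=1$.
By Lemma~\ref{rhombus} and Claim~\ref{face}, the construction above now gives at least $(f-g)+2(g-r)$ regular triangles.
If there are also $s$ slivers, then Claim~\ref{count} yields
\begin{equation}\label{eq:rs}
e\leq3(n-1)-g-\psi(n-1-r+s).
\end{equation}
This proves \eqref{eq:strong} if $r<g$.

If $r=g$, then $\Gamma_0$ is narrow, so it has an acute vertex, and the corner $v_0$ of size $1$ survives the pinch.
By Claim~\ref{sizeone} we can create a sliver or an additional regular triangle.
In the first case, \eqref{eq:rs} with $s=1$ is \eqref{eq:strong}.
In the second case, $e\leq3(n-1)-g-1-\psi(n-1-g)$, which implies \eqref{eq:strong} by \eqref{eq:g} and Lemma~\ref{psi}.

It remains to remove the assumption of $2$-connectivity.
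The bound $e\leq3(n-1)-\psi(n-1)$ also holds for a single edge, and the orders $n_j$ of the blocks of any graph satisfy $\sum(n_j-1)\leq n-1$.
So Lemma~\ref{psi} gives the first case of Theorem~\ref{thm:main}.

If $G$ is connected, then $\sum(n_j-1)=n-1$, and the inner faces of $G$ correspond bijectively to those of its blocks.
Triangles correspond to triangles, since an interior point of a unit triangle is at distance less than $1$ from its vertices, so that nothing can be attached inside it.
Apply \eqref{eq:strong} to the blocks that have a non-triangular inner face, of which there is at least one, and apply Theorem~\ref{thm:main} to the others.
Adding these inequalities and using Lemma~\ref{psi} gives \eqref{eq:strong} for $G$.
This proves Theorem~\ref{thm:faces}.
\qed

\subsection{Extremal and nearly extremal graphs}\label{sec:structure}
We prove Theorem~\ref{thm:structure}.
Put $N=n-1$, so that $e=3N-\psi(N)-\delta$.
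Divide the edges of $G$ into \emph{pieces}, by the equivalence relation generated by lying on a common triangular inner face.
By Lemma~\ref{rhombus}, two triangles with a common edge lie on the same triangular lattice.
Hence each piece lies on a triangular lattice.

(a) Here $e=3N-\lceil\psi(N)\rceil$.
If $G$ is not $2$-connected, it is the union of two graphs with one common vertex, of orders $x+1$ and $y+1$, where $1\leq x\leq y$ and $x+y=N$.
Theorem~\ref{thm:main} gives $e\leq3N-\lceil\psi(x)\rceil-\lceil\psi(y)\rceil$.
This is a contradiction, because
\[\lceil\psi(x)\rceil+\lceil\psi(y)\rceil>\lceil\psi(x+y)\rceil.\]
To check this inequality, note that $\lceil\psi\rceil$ takes the values $2,3,4,5$ at $1,2,3,4$, and increases by at most $1$ at each later step.
This settles $x=1$ and $x=y=2$.
In the other cases concavity gives $\psi(x)+\psi(y)-\psi(x+y)\geq\psi(2)+\psi(3)-\psi(5)>1$.

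So $G$ is $2$-connected.
If $g\geq1$, then Theorem~\ref{thm:faces}, \eqref{eq:g} and Lemma~\ref{psi} give $\delta\geq g+\psi(n-g)-\psi(n-1)\geq1$.
Therefore all inner faces are triangles, and $G$ consists of a single piece.

(b) By (a) we may assume that $\delta\geq1$, and then that $N\geq50$.
Theorem~\ref{thm:faces} gives
\[g-\delta\leq\psi(N)-\psi(N-g)\leq\frac{12g}{\sqrt{12N+9}}\leq\frac g2,\]
which is also true if $g=0$.
Hence $g\leq2\delta$.

Let the $i$th piece have $x_i+1$ vertices, $e_i$ edges and $t_i$ of the triangular faces of $G$.
Since $G$ is connected, $\sum x_i\geq N$.
Euler's formula gives $t_i\leq e_i-x_i$, so $2e_i-3t_i\geq3x_i-e_i\geq\psi(x_i)$ by Theorem~\ref{thm:main}.
As $\sum t_i=e-N-g$, we obtain
\begin{equation}\label{eq:pieces}
\sum_i\psi(x_i)\leq3N-e+3g\leq\psi(N)+7\delta.
\end{equation}
Let $y=N-\max x_i$ be the number of vertices outside a largest piece, and put $z=\min\{y,N/2\}$.
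Then $\sum\psi(x_i)\geq\psi(N-z)+\psi(z)$.
This follows from subadditivity if $y\leq N/2$, and otherwise from the fact that $\psi(x)/x$ is decreasing.
Since $z\leq N/2$,
\[\psi(N)-\psi(N-z)\leq\sqrt{12N}-\sqrt{12(N-z)}\leq(\sqrt2-1)\sqrt{12z}.\]
Together with \eqref{eq:pieces} and $\psi(z)\geq\sqrt{12z}-3$, this gives
\[2\sqrt z\leq(2-\sqrt2)\sqrt{12z}\leq7\delta+3\leq10\delta.\]
Thus $y\leq2z\leq50\delta^2$.
\qed

To see that (a) needs strict convexity, let $u$ lie in the relative interior of a segment of the unit circle with direction $w$.
In a triangular lattice generated by $u$ and another vector, take the hexagon of side $2$, which has $19$ vertices and $42$ edges.
Let $y$ be the midpoint of a side parallel to $u$.
Add a point $y+\varepsilon w$ just outside the hexagon and join it to $y+u$ and $y-u$.
The result is a matchstick graph with $20$ vertices, the maximum number $44$ of edges, a quadrilateral face, and two vertices arbitrarily close to each other.

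\subsection{The parallelogram}\label{sec:parallelogram}
After a linear transformation,
\[\norm{(x,y)}=\tfrac12(|x|+|y|)=\tfrac12\max\{|x+y|,|x-y|\}.\]
Two sides of a unit triangle attain this maximum in the same term, say the first.
Then $x+y$ vanishes on the third side, which is therefore $\pm(1,-1)$, and the triangle has area $1$.
The width and height of a polygon of perimeter $b$ add up to at most $b$, so its area is at most $b^2/4$.

Let $G$ be $2$-connected, with outer cycle of length $b$ and with $f$ and $g$ as in Section~\ref{sec:bounds}.
Put $P=3(n-1)-e=2e-3f$, so that $P\geq b+g$.
Then
\[P^2\geq b^2+2bg\geq4(f-g)+6g\geq4f=8(n-1)-4P.\]
Hence $e\leq3(n-1)-\chi(n-1)$, where $\chi(x)=\sqrt{8x+4}-2$.
This bound also holds for a single edge.
Since $\chi$ is subadditive and $\chi'\leq2$, it extends from blocks to all graphs as before.

For the construction, let $n\geq2$ and put $b=\lceil\sqrt{8n-4}\,\rceil-2$, $\alpha=\lfloor b/2\rfloor$ and $\beta=\lceil b/2\rceil$.
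The rectangle $[0,\alpha]\times[0,\beta]$ contains $M=\lfloor(b+2)^2/4\rfloor\geq2n-1$ integer points.
As vertices take the $n'=\lceil M/2\rceil\geq n$ points with even coordinate sum.
In each of the $\alpha\beta=M-1-b$ unit squares, draw the diagonal that joins two vertices.
Through each point with odd coordinate sum, other than a corner of the rectangle, draw an edge with that point as midpoint.
This edge is vertical on the left and right sides of the rectangle, and horizontal elsewhere.

No two edges cross.
The number of odd corners is $0$ if $M$ is odd and $2$ if $M$ is even, so in both cases there are $3n'-3-b$ edges.
Now repeatedly delete the rightmost of the highest vertices, which has degree at most $3$.
We reach a matchstick graph with $n$ vertices and at least $3n-3-b=\lfloor3n-1-\sqrt{8n-4}\rfloor$ edges.
This completes the proof of Theorem~\ref{thm:main}.
\qed

\subsection{One crossing per edge}
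We prove Proposition~\ref{prop:crossings}.
To our knowledge the idea of stacking triangular prisms is due to \cite{CK}, and we claim only the choice of proportions.

Take the triangulated strip on the points $(i,0)$ and $(i+\frac12,\frac{\sqrt3}2)$, $0\leq i<3k$.
It has $6k$ vertices and $12k-3$ edges.
Place $k$ copies of it, translated by $(0,j)$ for $0\leq j<k$, and join corresponding vertices of consecutive copies by vertical edges.
Each vertical edge crosses at most one edge, which is horizontal, and each horizontal edge is crossed at most once.
So far $n=6k^2$ and $3n-e=9k$.

Extend the top strip upwards by $k$ rows of its lattice, with $3k-1,\dots,2k$ vertices, and extend the bottom strip downwards in the same way.
Each row increases $3n-e$ by $1$ and creates no crossing.
Now $n=11k^2-k$ and $e=3n-11k$.
For any other large $n$, take the next larger of these graphs and delete $O(k)$ vertices from its upper rows, always at an end of the top row.
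Each has degree at most $3$, so $e\geq3n-11k=3n-\sqrt{11n}-O(1)$.
\qed

\end{document}
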